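# Robust Auctions with Refunds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Several buyers compete for an experience good. They may have any information about their own and each other's values, but only the buyer who receives the good finds out what it is worth to her. I characterize the highest profit that the seller can guarantee across all information structures and all equilibria. The result holds for any number of buyers, any joint distribution of values, and any finite restocking cost. The guarantee equals the worst-case profit of a seller who knows the information structure, selects the equilibrium, and faces only independent private values. The seller approaches it by occasionally making a fully refundable sale at a random price and tying the other buyers' payments to whether the good comes back. For binary values, I obtain the guarantee in closed form.

## 1 Introduction

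A used machine or a vintage coat often attracts several buyers, none of whom can be sure of its value before she has it. Each has done some research, and the seller rarely knows how much. One buyer's research may also bear on the values of the others. Winning is then bad news, buyers shade their bids, and profit depends on details of information that the seller cannot observe.

Hinnosaar and Kawai (2020) show that refunds protect against this kind of uncertainty when there is one buyer with two possible values. They leave richer values open, because a buyer's belief is then no longer one-dimensional. Competition adds a second difficulty, since the seller must also guard against every way in which buyers can be informed about one another.

How much can the seller guarantee in general, and how should he use refunds? My main result is that refunds remove the second difficulty entirely. The best guarantee across all information structures equals the lowest optimal profit across those with *independent private values*. Correlated signals and the winner's curse cost the seller nothing more. The result allows any distribution of values, and any correlation, known or unknown.

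The reason is that a return is informative. A buyer who is offered a refund $r$ keeps the good only if it is worth at least $r$ to her, whatever she believed beforehand. A refundable sale at a random price therefore audits her value. Using these audits, the seller can make one buyer's payment depend on another buyer's true value. He can design such payments to offset any harm from what buyers know about one another, without knowing what that is. Audits can be arbitrarily rare, so the argument works however costly returns are.

The result has three consequences. First, for given marginal distributions, independent values are the worst case for the seller. Second, the binary model can be solved exactly for any number of buyers. If the good fits each buyer with probability one half and correlation is unknown, five buyers with refunds yield a higher guarantee than ten thousand buyers without. Third, I identify exactly the priors under which the seller can guarantee as much as he would earn from uninformed buyers.

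This article belongs to the literature on informationally robust selling. Roesler and Szentes (2017) and Du (2018) solve the one-buyer problem without refunds, and von Wangenheim (2024) studies information design for one buyer with return rights. For auctions without refunds, explicit solutions are known for common values (Bergemann, Brooks, and Morris, 2016; Brooks and Du, 2021a) and for known expected values (Brooks and Du, 2021b; Brooks, Du, and Feffer, 2025). For general priors, Brooks and Du (2020, 2024) develop linear programs that range over interdependent information. I use their method: bounding profit by local deviations, geometric signals, payments that flatten the bound, and duality. The new steps are the audits, the resulting restriction on worst-case information, and the treatment of arbitrary post-purchase interaction.

Chen and Yang (2023) minimize optimal auction revenue over independent private signals about binary values. They ask whether that minimum can be attained as a guarantee. Bergemann, Heumann, and Morris (2026) and Bachrach et al. (2026) study related saddle points. These articles assume independent private values. Here that property is a conclusion.

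Side bets that relax incentive constraints go back to Crémer and McLean (1988) and Riordan and Sappington (1988). Closest in spirit is Mezzetti (2004, 2007), who makes payments depend on other agents' reports of their realized payoffs. His designer knows the information structure and relies on truthful reports from indifferent agents. Neither is assumed here. Finally, the worst-case signals are relatives of the private private signals of He, Sandomirskiy, and Tamuz (2021) and the privacy-preserving signals of Strack and Yang (2024).

## 2 Model

A seller has one unit of a product, which costs nothing to produce. There are $N\ge1$ buyers with values $v=(v_1,\dots,v_N)\in[0,1]^N$. Everyone is risk neutral. The seller knows that the distribution of $v$ lies in a nonempty, convex, weakly closed set $\mathcal G$. For example, $\mathcal G$ may consist of one prior, of all priors with given marginals, or of all priors with given means.

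An *information structure* $I$ consists of a finite set of signals for each buyer and a joint distribution of signals $s=(s_1,\dots,s_N)$ and values, whose marginal on values lies in $\mathcal G$. The buyers know $I$, and buyer $i$ observes $s_i$.

A *mechanism* is a game with finitely many rounds, perfect recall, chance moves, and bounded payments. It has two phases.

1. The buyers communicate with the seller. The product is then shipped to at most one buyer, the *holder*, who privately learns her value.
2. All buyers may communicate further. The product is then kept or returned, and payments are made.

If the product is kept, the holder obtains her value. If it is returned, the seller bears a restocking cost $c\in(0,\infty)$. Each buyer must have a strategy that gives her a nonnegative payoff whatever the values are and whatever the others do.

A mechanism *guarantees* $V$ if, under every information structure, it has a Bayes–Nash equilibrium and every such equilibrium yields expected profit at least $V$. The *best guaranteed-profit* $V^*$ is the supremum of the amounts that can be guaranteed. Let $\Pi(I)$ be the supremum of profit under $I$ over all mechanisms and equilibria. Clearly $V^*\le\Pi(I)$ for every $I$.

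### Remarks

With $N=1$ and $v\in\{0,1\}$, this is the environment of Hinnosaar and Kawai (2020), except that the seller must also be protected against unfavorable equilibria. A returned product is not offered again, and $c$ is net of any salvage value. The seller never observes a signal or a value directly.

## 3 Results

### The Best Guaranteed-Profit

I first define the information structures that turn out to be worst and the mechanisms that turn out to be best.

**Definition 1** (Private Structure). *An information structure is private if the signals are independent and, for each $i$, the distribution of $v_i$ given $s$ depends only on $s_i$.*

Fix $k>0$ and an integer $K\ge1$, and let $\rho=k/(k+1)$. Define a distribution on $\{0,\dots,K\}$ by $f(l)=(1-\rho)\rho^l$ for $l<K$ and $f(K)=\rho^K$. It satisfies
$$\sum_{l'>l}f(l')=kf(l)\quad(l<K),\qquad kf(l-1)=(1+k\mathbb 1_{l<K})f(l)\quad(l\ge1).\tag{1}$$
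For a vector $m$, write $f(m)=\prod_if(m_i)$.

**Definition 2** (Ladder). *A ladder is a private structure in which every signal has distribution $f$, for some $k$ and $K$.*

A holder with value $v_i$ and a refund of $r$ obtains $u(v_i,r)=\max\{v_i,r\}$, and her return costs the seller $t(v_i,r)=(r+c)\mathbb 1_{v_i<r}$. The case $r=0$ is a non-refundable sale.

In a ladder, let $\beta_{i,l}$ be the distribution of $v_i$ given $s_i=l$, and set $\beta_{i,K+1}=\beta_{i,K}$. Let $u_{i,l}(r)$ and $t_{i,l}(r)$ be the expectations of $u$ and $t$ under $\beta_{i,l}$. The *virtual surplus* of a sale with refund $r$ is its surplus less the rent it gives to higher signals:
$$\phi_i(l,r)=u_{i,l}(r)-t_{i,l}(r)-k\,[u_{i,l+1}(r)-u_{i,l}(r)].$$
Define
$$\psi_i(l)=\sup_{r\in[0,1]}\phi_i(l,r)^+,\qquad \Psi(I)=\mathbb E\big[\max_i\psi_i(s_i)\big].$$

Next, let the buyers submit bids $m\in\{0,\dots,K\}^N$. An *allocation rule* $a$ specifies measures $a_i(\cdot|m)$ over refunds in $[0,1]$, whose masses sum to at most one. Each consists of an atom at zero and a bounded density. A *payment rule* has the form
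$$p_j(m,v)=p_j^0(m)+\sum_{i\ne j}\int_0^{v_i}b_{ji}(m,r)\,dr,$$
with $b_{ji}$ bounded and measurable. I require $a_j$, $p_j^0$, and $b_{ji}$ to vanish when $m_j=0$.

**Definition 3** (Audited Auction). *The audited auction with rules $(a,p)$ and audit probability $\eta\in(0,1)$ collects the bids and proceeds as follows.*

- *With probability $1-\eta$, it draws a holder and a refund according to $a$, and charges each buyer $j$ the amount $p_j^0(m)$.*
- *With probability $\eta$, it draws a buyer $i$ and a price $r\in[0,1]$ uniformly, and sells to $i$ at price $r$ with a full refund. If she keeps the product, each $j\ne i$ pays $N(1-\eta)\,b_{ji}(m,r)/\eta$.*

*The holder is told only her refund before she decides whether to return the product.*

A buyer who bids zero can secure a nonnegative payoff, so this is a mechanism.

**Theorem 1.** *For every $N$, $\mathcal G$, and $c$,*
$$V^*=\inf_{I\text{ private}}\Pi(I)=\inf_{I\text{ ladder}}\Psi(I).$$
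*For every $\varepsilon>0$, there are rules $(a,p)$ whose audited auction guarantees $V^*-\varepsilon$ for all sufficiently small $\eta$.*

The first equality says that the seller loses nothing from interdependent information, from his ignorance of the information structure, or from equilibrium selection, beyond the worst case of independent private values. The second reduces an optimization over dynamic mechanisms to a formula. For fixed $k$ and $K$, minimizing $\Psi$ is a convex problem. With $N=1$, the theorem extends the minimax result of Hinnosaar and Kawai to every distribution of values.

**Corollary 1.** *Among priors with given marginals, the independent prior has the lowest $V^*$. The seller can guarantee the same amount when he knows only the marginals.*

*Proof.* The quantity $\Psi$ depends only on the distributions of the pairs $(s_i,v_i)$. Making these pairs independent turns any ladder into a ladder with the independent prior and the same $\Psi$. □

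### Audits as a Hedge Against Uncertainty

Define the payoffs that would result if the seller could charge $p(m,v)$ directly:
$$U_j(m,v)=\int u(v_j,r)\,a_j(dr|m)-p_j(m,v),\qquad \pi(m,v)=\sum_j\Big[p_j(m,v)-\int t(v_j,r)\,a_j(dr|m)\Big].$$
Let $m^{+j}$ be $m$ with $m_j$ replaced by $\min\{m_j+1,K\}$. Following Brooks and Du (2024), add to profit the buyers' gains from raising their bids:
$$\Lambda(m,v)=\pi(m,v)+k\sum_j\big[U_j(m^{+j},v)-U_j(m,v)\big],\qquad W(a,p)=\min_{G\in\mathcal G}\int\min_m\Lambda(m,v)\,dG(v).$$

**Lemma 1.** *The audited auction guarantees $(1-\eta)W(a,p)-\eta c$.*

*Proof.* The holder's return decision affects none of her payments except the refund. It is therefore optimal for her to return exactly when $v_i<r$. Given this rule, bidding is a finite Bayesian game, so an equilibrium exists.

After any bid, audits give every refund a positive density. Hence, in any equilibrium, each buyer follows this rule for almost every $(v_i,r)$. The exceptional set remains null when another buyer deviates.

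Given $(m,v)$, buyer $j$'s expected payoff is thus $(1-\eta)U_j(m,v)+\eta v_j^2/(2N)$. The seller's is at least $(1-\eta)\pi(m,v)-\eta c$. No buyer gains by raising all her bids one step, so $\mathbb E[U_j(m^{+j},v)-U_j(m,v)]\le0$. Therefore $\mathbb E\pi\ge\mathbb E\Lambda\ge W(a,p)$. □

To see what audits accomplish, let $\Lambda_i(m,v_i)$ be buyer $i$'s contribution to $\Lambda$ when $p=0$:
$$\Lambda_i(m,v_i)=-\int t(v_i,r)\,a_i(dr|m)+k\int u(v_i,r)\,\big[a_i(dr|m^{+i})-a_i(dr|m)\big].$$
Interdependent information hurts the seller by correlating $v_i$ with the *other* bids so as to make this term small. Audits allow him to average those bids out. Let $\bar\Lambda_i(m_i,v_i)$ be the average of $\Lambda_i$ when the other bids are drawn independently from $f$.

**Lemma 2.** *For every allocation rule and all functions $\zeta_i$ of $m_i$, there is a payment rule such that*
$$\Lambda(m,v)=\sum_i\big[\bar\Lambda_i(m_i,v_i)-\zeta_i(m_i)+\mathbb E_f\zeta_i\big].$$

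*Proof.* The payment $p_j$ contributes $p_j(m,v)-k[p_j(m^{+j},v)-p_j(m,v)]$ to $\Lambda$. Suppose that $h(m,v)$ has mean zero when $m_j$ is drawn from $f$. The payment
$$\mathbb E_{l\sim f}\big[h((l,m_{-j}),v)\mid l\ge m_j\big]$$
vanishes at $m_j=0$, and its contribution is exactly $h$.

Averaging out the other bids one at a time writes $\bar\Lambda_i-\Lambda_i$ as a sum of such functions, one for each $j\ne i$. They depend on $v$ only through $v_i$ and are Lipschitz in it, so the corresponding payments have the permitted form. The function $\mathbb E_f\zeta_i-\zeta_i(m_i)$ is handled by a payment of buyer $i$ that does not depend on $v$. □

The seller can thus treat each buyer as if her rivals bid independently according to $f$, however they actually bid.

### Worst-Case Information

Three lemmas show that the seller cannot do better. Their proofs are in the Appendix. The first covers every mechanism, including those with side bets.

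**Lemma 3.** *For every ladder, $\Pi(I)\le\Psi(I)$.*

Duality leads to a slightly different virtual surplus, in which the buyer's utility is lagged by one signal. For $1\le l\le K$, let
$$\tilde\phi_i(l,r)=u_{i,l-1}(r)-t_{i,l}(r)-k\mathbb 1_{l<K}\,[u_{i,l}(r)-u_{i,l-1}(r)].$$
Set $\tilde\psi_i(l)=\sup_r\tilde\phi_i(l,r)^+$, $\tilde\psi_i(0)=0$, and $\tilde\Psi(I)=\mathbb E[\max_i\tilde\psi_i(s_i)]$.

**Lemma 4.** *For every $k$ and $K$, there is a ladder $I$ with these parameters such that $\sup_{a,p}W(a,p)=\tilde\Psi(I)$.*

Privacy arises at this step. If the bids were not a private structure, some side payment would raise $\mathbb E\Lambda$ without bound. The remaining lag can be removed by adding noise to the signals.

**Lemma 5.** *For every ladder $I$ and integer $1\le n<K$, there is a ladder $I'$ with the same prior such that*
$$\Psi(I')\le\tilde\Psi(I)+\frac{1+c}{n}+\frac{Nn}{k}+N(k+1)\rho^{K-n}.$$

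*Proof of Theorem 1.* Fix $\varepsilon>0$. Choose $n$, then $k$, then $K$ so that the three error terms in Lemma 5 sum to less than $\varepsilon/2$. Lemmas 3–5 give
$$V^*\le\inf_{I\text{ private}}\Pi(I)\le\inf_{I\text{ ladder}}\Psi(I)<\sup_{a,p}W(a,p)+\varepsilon/2.$$
By Lemma 1, audited auctions with small $\eta$ guarantee amounts arbitrarily close to $\sup_{a,p}W(a,p)$. Both claims follow. □

## 4 The Value of Refunds

### Binary Values

Suppose that the product either fits a buyer or does not, and that it fits each buyer with probability $\mu\in(0,1)$. Let $\gamma=c/(1+c)$ and $\mu_L=\gamma e^{-L}(L+2-\gamma)$. Let $Z$ be the maximum of $N$ independent standard exponential variables.

**Theorem 2.** *Suppose that every prior in $\mathcal G$ is supported on $\{0,1\}^N$ with means $\mu$, and that $\mathcal G$ contains the independent prior. Then*
$$V^*=1-(1-\mu)\max_{L\ge0:\ \mu_L\le\mu}\ \frac{\mathbb E\big[e^{-c(Z-L)^+}\big]}{1-\mu_L}.\tag{2}$$

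The proof, in the Appendix, constructs the auction. Bids are converted into scores. A buyer with a score below a cutoff $L$ wins with probability proportional to her score, and the sale is final. If some score exceeds $L$, the highest score wins, and the winner sometimes receives an almost full refund. Lemma 2 supplies the payments.

For $N=1$, formula (2) is equation (2) of Hinnosaar and Kawai. For $N=2$ and $\mu\ge\gamma(2-\gamma)$, the cutoff is zero and a sale is refundable with probability $1/(2+c)$.

By Theorem 1, $V^*$ is nonincreasing in $c$. Its limit as $c\to\infty$ is (2) with $\gamma=1$ and numerator $\Pr(Z\le L)$. This is the seller-worst revenue of Chen and Yang (2023). Refunds at any finite cost therefore turn their minimum into a guarantee against all information structures.

Compare this with mechanisms that end at the purchase. Let $\Gamma_n$ be a sum of $n$ independent standard exponentials. With a binary common value, such mechanisms guarantee at most $\Pr(\Gamma_N>x)$, where $\Pr(\Gamma_{N+1}>x)=\mu$ (Brooks and Du, 2021a,b). The same bound applies when correlation is unknown. The table evaluates both formulas at $\mu=1/2$, where no mechanism can guarantee more than $1/2$.

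| Number of buyers | 1 | 2 | 3 | 5 | 10,000 |
|---|---|---|---|---|---|
| Without refunds | 0.1867 | 0.2534 | 0.2902 | 0.3316 | 0.4960 |
| With refunds, $c\to\infty$ | 0.1867 | 0.3385 | 0.4553 | 0.4962 | 0.5000 |

Refunds matter even when values are known to be independent. Take $N=2$ and $\mu=1/2$, and let the signals concern only whether the product fits at least one buyer. The buyers then have a common expected value, equal to $2/3$ times the posterior probability of that event. The Brooks–Du bound limits the guarantee without refunds to less than $0.324$, which is below $0.3385$.

### Correlated Values

Now let the seller know the prior $G$, and let $\mu^*=\max_i\mathbb E v_i$ be his profit from uninformed buyers. Call buyer $i$ *spanned* if $v_i$ lies in the closure in $L^1(G)$ of the functions $g_0+\sum_{j\ne i}g_j(v_j)$, where $g_0$ is constant and each $g_j$ is bounded and measurable.

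**Theorem 3.** *If $\mathcal G=\{G\}$, then $V^*\le\mu^*$, with equality if and only if some buyer with mean $\mu^*$ is spanned.*

The proof is in the Appendix. With a pure common value and at least two buyers, every buyer is spanned, so the seller can guarantee almost the entire surplus. This reverses the ranking without refunds, where a common value is the worst case in the binary model (Brooks and Du, 2021b).

## 5 Discussion

With one buyer, a refund makes the purchase less sensitive to what she knows. With several, it also lets the seller check bids against realized values. This second role does not depend on there being a single unit.

**Proposition 1.** *Suppose that the seller can ship simultaneously to any set of buyers in a family $\mathcal F$ that is closed under subsets and contains all singletons. Suppose that $\mathcal G$ contains the product of the marginals of each of its members. Then Theorem 1 holds with $\Psi(I)=\mathbb E[\max_{T\in\mathcal F}\sum_{i\in T}\psi_i(s_i)]$ and with both infima restricted to structures in which the pairs $(s_i,v_i)$ are independent.*

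The results have limits. The guarantee is approached, and I do not claim that it is attained. Rare audits require payments of order $1/\eta$, so risk neutrality, deep pockets, and the absence of collusion matter. Beyond binary values, I characterize $V^*$ through convex problems but do not give a closed form. Finally, if a returned product can be offered to another buyer, audited auctions keep their guarantee, but the upper bound need not hold.

## Appendix: Proofs

**Proof of Lemma 3**

Fix a mechanism, an equilibrium, and a buyer $i$, whose index I mostly suppress. Suppose that she plays as she would with signal $l$ and, if she becomes the holder, continues as if her value were $w$. Let $A_l$ be the probability that she becomes the holder. Let $x_l(w)\le A_l$ be the probability that she holds and keeps the product, and let $P_l(w)$ be her expected payment.

When she is the holder, or nobody is, the others' behavior is governed by $s_{-i}$, which is independent of $(s_i,v_i)$. When $j\ne i$ is the holder, it is governed by $(s_{-i},v_j)$, which is independent of $s_i$. Both facts follow from privacy. Hence a buyer with signal $l'$ who imitates signal $l$ and value $w(v_i)$ obtains
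$$\int\big[v\,x_l(w(v))-P_l(w(v))\big]\,d\beta_{l'}(v).$$

For $v\in\mathbb R$, let $Y_l(v)=\sup_w[v\,x_l(w)-P_l(w)]$. This function is convex with slopes in $[0,A_l]$. The supremum can be restricted to a countable set, so signal $l'$ can obtain a payoff arbitrarily close to $\int Y_l\,d\beta_{l'}$.

It follows that the equilibrium payoff of signal $l$ is $R_l=\int Y_l\,d\beta_l$, and that $x_l(v)$ is a subgradient of $Y_l$ at $v$ for $\beta_l$-almost every $v$. Moreover, $R_0\ge0$ and $R_{l+1}-R_l\ge\int Y_l\,d(\beta_{l+1}-\beta_l)$ for $l<K$. By (1),
$$\sum_lf(l)R_l\ge\sum_l f(l)\,k\int Y_l\,d(\beta_{l+1}-\beta_l).\tag{3}$$

Let $\nu_l$ be the measure on $[0,1]$ such that $\nu_l([0,v])$ is the right derivative of $Y_l$ at $v$. Its mass is at most $A_l$, and $Y_l(v)-\int u(v,r)\,\nu_l(dr)$ is constant on $[0,1]$. Also, $x_l(v)\le\nu_l([0,v])$ almost surely. Since $u(v,r)-t(v,r)=(v+c)\mathbb 1_{v\ge r}-c$, the surplus generated by signal $l$ satisfies
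$$\int\big[(v+c)x_l(v)-cA_l\big]\,d\beta_l\le\int\big[u_l(r)-t_l(r)\big]\,\nu_l(dr).$$
Profit is surplus less the buyers' payoffs. Using (3), it is at most
$$\sum_{i,l}f(l)\int\phi_i(l,r)\,\nu_{i,l}(dr)\le\sum_{i,l}f(l)A_{i,l}\,\psi_i(l)\le\Psi(I).$$
The last inequality holds because there is at most one holder. □

**Proof of Lemma 4**

Let $\Sigma$ be the set of joint distributions $\sigma$ of $(m,v)$ whose marginal on values lies in $\mathcal G$. It is convex and weakly compact, and $W(a,p)=\min_{\sigma\in\Sigma}\int\Lambda\,d\sigma$. The integral is affine in $(a,p)$, which ranges over a convex set. It is affine and continuous in $\sigma$, because $\Lambda$ is Lipschitz in $v$. The minimax theorem of Fan (1953) applies under these conditions and gives
$$\sup_{a,p}W(a,p)=\min_{\sigma\in\Sigma}\ \sup_{a,p}\int\Lambda\,d\sigma.\tag{4}$$

Take a profile $m$ with $m_j\ge1$, and let $e_j$ be the $j$th unit vector. Adding a function $h(v)$ to $p_j(m,\cdot)$ changes the integral by
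$$(1+k\mathbb 1_{m_j<K})\int h(v)\,\sigma(m,dv)-k\int h(v)\,\sigma(m-e_j,dv).$$
Here $h$ can be any constant, or any Lipschitz function of a single $v_i$ with $i\ne j$. The supremum in (4) is infinite unless all these changes vanish. By (1), they vanish exactly when two conditions hold:

- for every $j$, the ratio $\sigma(m)/f(m_j)$ does not depend on $m_j$;
- for every $j\ne i$, the measure $\sigma(m,dv_i)/f(m_j)$ does not depend on $m_j$.

These conditions say that $\sigma$ is a ladder, with the bids as signals.

For a ladder, payments drop out. A sale to $i$ with refund $r$ at a profile $m$ with $m_i=l\ge1$ enters the integral with coefficient
$$-f(m)\big[t_{i,l}(r)+k\mathbb 1_{l<K}\,u_{i,l}(r)\big]+kf(m-e_i)\,u_{i,l-1}(r)=f(m)\,\tilde\phi_i(l,r).$$
This is left-continuous at every $r>0$. An atom at zero or a uniform density just below some $r$ therefore approaches its supremum. Hence the supremum in (4) equals $\tilde\Psi(\sigma)$, which is finite. Uninformative ladders exist, so the minimum is finite and is attained at a ladder. □

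**Proof of Lemma 5**

Let $G$ be the prior of $I$, and let $G_m$ be the distribution of $v$ given $s=m$. Extend $G_m$ to all nonnegative integer vectors by truncating each coordinate at $K$. With $g(m)=\prod_i(1-\rho)\rho^{m_i}$, we have $G=\sum_mg(m)G_m$. Define
$$\bar G_m=n^{-N}\sum_{d\in\{0,\dots,n-1\}^N}G_{m+d},\qquad\theta=\rho^{Nn},\qquad H=G-\theta\sum_mg(m)\bar G_m.$$
Since $\theta g(m)\le g(m+d)$, the measure $H$ is nonnegative. Its mass is $1-\theta\le Nn/k$.

Let $G'_m=\theta\bar G_m+H$. These probability measures average to $G$ under $g$, and they are unchanged when $m$ is truncated at $K$. The $i$th marginal of $G_m'$ depends only on $m_i$. They therefore define a ladder $I'$ with prior $G$.

Take $l<K-n$. Virtual surplus is linear in beliefs and $u-t\le1$, so
$$\phi_i'(l,r)\le\frac\theta n\sum_{d=0}^{n-1}\phi_i(l+d,r)+1-\theta.$$
For the indices in this sum,
$$\phi_i(l+d,r)=\tilde\phi_i(l+d+1,r)+t_{i,l+d+1}(r)-t_{i,l+d}(r).$$
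The terms in $t$ telescope, and $0\le t\le1+c$. Hence
$$\psi'_i(l)\le\frac1n\sum_{d=1}^n\theta\,\tilde\psi_i(l+d)+\frac{1+c}n+\frac{Nn}k.$$

If every $m_i<K-n$ and $d\le n$, then $\theta f(m)\le f(m+d\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. Summing over these profiles gives
$$\sum_m f(m)\,\theta\max_i\tilde\psi_i(m_i+d)\le\tilde\Psi(I)$$
for each $d$. The remaining profiles have probability at most $N\rho^{K-n}$, and $\psi_i'\le k+1$ always. □

**Proof of Theorem 2**

Call $L\ge0$ *admissible* if $\mu_L\le\mu$. Since $\mu_L$ is strictly decreasing to zero, the admissible set is an interval $[L_0,\infty)$. For admissible $L$, let $\kappa=1-(1-\mu)/(1-\mu_L)\in[0,1)$ and
$$\omega(z)=1-(1-\kappa)e^{-c(z-L)^+},\qquad V_L=\mathbb E\,\omega(Z).$$
Formula (2) states that $V^*=\min_{L\ge L_0}V_L$.

Throughout, $z$ is a standard exponential *score*. Given $\Delta>0$, set $k=1/(e^\Delta-1)$. The *cell* $l=\min\{\lfloor z/\Delta\rfloor,K\}$ then has distribution $f$. Write $\varphi_l$ for the conditional mean of a function $\varphi$ on cell $l$, with $\varphi_{K+1}=\varphi_K$. All limits are taken as $\Delta\to0$ and $K\Delta\to\infty$.

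Below the top cell, successive conditional distributions are shifts of each other by $\Delta$. Thus, for the cell containing a fixed $z>0$, we have $\varphi_l\to\varphi(z)$ and $k(\varphi_{l+1}-\varphi_l)\to\varphi'(z)$ whenever $\varphi$ is continuously differentiable near $z$.

*Step 1: $V^*\le V_L$ for every admissible $L$.* Let $q=\kappa+(1-\kappa)q^0$, where
$$q^0(z)=\begin{cases}\gamma e^{z-L}&z\le L,\\ 1-(1-\gamma)e^{-c(z-L)}&z\ge L.\end{cases}$$
The function $q$ is increasing and continuously differentiable. We have $\mathbb Eq^0=\mu_L$, so $\mathbb Eq=\mu$. Direct calculation gives
$$q-q'=\omega,\qquad(1+c)q-c\le\omega,\ \text{ with equality for }z\ge L.\tag{5}$$

Consider the ladder with independent pairs $(s_i,v_i)$ and $\Pr(v_i=1\mid s_i=l)=q_l$. Here $\phi_i(l,0)=q_l-k(q_{l+1}-q_l)$. For $r>0$,
$$\phi_i(l,r)=(1+c)q_l-c-k(1-r)(q_{l+1}-q_l),$$
which is largest at $r=1$. By (5), $\psi_i(s_i)\in[0,1]$ converges almost surely to $\omega$ evaluated at buyer $i$'s score. Hence $\Psi\to V_L$, and Lemma 3 gives the bound.

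*Step 2: Choice of $L$.* Define $F(z)=(1-e^{-z})^{N-1}$ and
$$\bar F(z)=(1+c)\int_0^\infty e^{-(1+c)w}F(z+w)\,dw,\qquad\lambda_L=\frac{\bar F(L)}{L+1-\gamma},\qquad D(L)=\int_0^Le^{-z}\big[F(z)-\lambda_Lz\big]\,dz.$$
If $L_0=0$ and $N\le2$, take $L=0$. If $L_0>0$ and $D(L_0)\ge0$, take $L=L_0$, so that $\kappa=0$.

In the remaining cases, $D$ is negative at some admissible point. That point is $L_0$ if $L_0>0$. If $L_0=0$ and $N\ge3$, any small positive number will do, because $F(z)=O(z^2)$ and $\lambda_0>0$. Since $D$ is continuous and tends to $1/N$, we can take an admissible $L>0$ with $D(L)=0$.

In all cases, $D(L)\ge0$ and $\kappa D(L)=0$. Write $\lambda=\lambda_L$.

*Step 3: The allocation rule.* Define the probabilities of a final sale and of a refundable sale by
$$(x(z),y(z))=\begin{cases}(\lambda z,\ 0)&z<L,\\ \big(\bar F(z)-(1-\gamma)\lambda,\ F(z)-x(z)\big)&z\ge L.\end{cases}$$
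The function $x$ is continuous and nondecreasing, with $x(0)=0$. Since $\bar F'=(1+c)(\bar F-F)$,
$$x'+(1+c)y=\lambda\qquad(z\ne L).\tag{6}$$

Let $\tau(z)=F(z)-\lambda z$. I claim that $y\ge0$ and that $\int_z^Le^{-w}\tau(w)\,dw\ge0$ for $z\le L$. Note that $y(L)=\tau(L)$ and that, for $z\ge L$,
$$e^{-(1+c)z}y(z)=\int_z^\infty e^{-(1+c)w}\big[\lambda-F'(w)\big]\,dw.\tag{7}$$
If $N=1$, then (7) gives $y>0$ on $[L,\infty)$, and $\tau$ is decreasing with $\tau(L)>0$. If $N=2$ and $L=0$, then $y=F/(2+c)$. The claim holds in both cases.

Now let $N\ge2$ and $L>0$. The function $F'$ is single-peaked, so $J=\{F'>\lambda\}$ is a bounded interval. Starting from $\tau(0)=0$, the function $\tau$ decreases before $J$, increases on $J$, and decreases after $J$. Since $D(L)\ge0$, it is positive at some $z_0<L$.

If $L\ge\sup J$, then (7) is nonnegative. Otherwise $z_0$ and $L$ both lie in $J$, so $y(L)=\tau(L)>\tau(z_0)>0$. In that case, (7) increases on $[L,\sup J]$ and is nonnegative afterwards.

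Thus $y\ge0$, and in particular $\tau(L)\ge0$. On $[0,L]$, the function $\tau$ is therefore first nonpositive and then nonnegative. Its weighted tail integrals are at least $\min\{0,D(L)\}=0$, which proves the claim.

It follows that $x+y$ is nondecreasing, takes values in $[0,1]$, and satisfies
$$\int_z^\infty e^{-w}(x+y)(w)\,dw\le\int_z^\infty e^{-w}F(w)\,dw\quad\text{for all }z.$$
By Border (1991), a nondecreasing function with these properties is the interim winning probability of a symmetric rule for allocating one unit among $N$ independent exponential scores.

*Step 4: The guarantee.* Convert each bid into an independent score drawn from its cell, and apply this rule. Cancel the sale if the winner bid zero, and accordingly reset $x_0=y_0=0$. Make a sale at score $z$ final with probability $x(z)/(x(z)+y(z))$. Otherwise, draw the refund uniformly from $[1-\delta,1]$.

For $v_i\in\{0,1\}$, as $\delta\to0$,
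$$\bar\Lambda_i(l,v_i)\to v_id_l+k(y_{l+1}-y_l)-(1+c)y_l,\qquad d_l=k(x_{l+1}-x_l)+(1+c)y_l.$$
Apply Lemma 2 with
$$\zeta_i(l)=k(y_{l+1}-y_l)-(1+c)y_l-(\lambda-d_l)^+.$$
We have $v_id_l+(\lambda-d_l)^+\ge\lambda v_i$. By (1), $\mathbb E[k(y_{l+1}-y_l)]=\mathbb Ey_l$. Lemma 1, with $\delta,\eta\to0$, therefore gives
$$V^*\ge N\big[\lambda\mu-c\,\mathbb Ey_l-\mathbb E(\lambda-d_l)^+\big].$$
Since $d_l\ge0$ and $d_l\to\lambda$ almost surely by (6), bounded convergence yields $V^*\ge N[\lambda\mu-c\,\mathbb Ey]$.

Finally, use (6), integration by parts, and (5):
$$\begin{aligned}\lambda\mu-c\,\mathbb Ey&=\mathbb E\big[q\,(x'+(1+c)y)-cy\big]=\mathbb E\big[x(q-q')+y((1+c)q-c)\big]\\&=\mathbb E[(x+y)\omega]=\mathbb E[F\omega]-\kappa D(L)=V_L/N.\end{aligned}$$
Thus $V^*\ge V_L$ for the chosen $L$. Together with Step 1, this proves (2). □

**Proof of Theorem 3**

An uninformative ladder has $\Psi=\mu^*$, so $V^*\le\mu^*$.

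Suppose that buyer $i$ has mean $\mu^*$ and is spanned. In any ladder, $s_i$ is independent of each $v_j$ with $j\ne i$. Conditioning on $s_i$ therefore leaves the mean of every function $g_0+\sum_{j\ne i}g_j(v_j)$ unchanged. By continuity in $L^1$, the same holds for $v_i$. Hence $\phi_i(l,0)=\mu^*$ for all $l$, and Theorem 1 gives $V^*=\mu^*$.

Conversely, let $B$ be the set of buyers with mean $\mu^*$, and suppose that none is spanned. Then $\mu^*>0$. By the Hahn–Banach theorem, for each $i\in B$ there is a bounded function $h_i(v)$ with
$$\mathbb Eh_i=0,\qquad\mathbb E[h_i\mid v_j]=0\ \ (j\ne i),\qquad\mathbb E[h_iv_i]=1.$$
Take $k=1$, $K=2N$, and $\xi_l=-1+2^l/(N+1)$, so that $\mathbb E_f\xi=0$. For small $\varepsilon>0$, draw the signals independently from $f$, and let $v$ given $s$ have density
$$1+\varepsilon\sum_{i\in B}\xi_{s_i}h_i(v)$$
with respect to $G$. This is a ladder with prior $G$. Buyers outside $B$ are uninformed about their values, and buyer $i\in B$ has posterior mean $\mu^*+\varepsilon\xi_{s_i}$. For $i\in B$,
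$$\phi_i(l,0)=\mu^*-\varepsilon+\varepsilon\,\frac{2^K}{N+1}\,\mathbb 1_{l=K}.$$

Each posterior has density $1+O(\varepsilon)$ with respect to the prior marginal. Hence, uniformly in $r$,
$$\phi_i(l,r)-\phi_i(l,0)=-\int(v+c)\mathbb 1_{v<r}\,d\beta_{i,l}-\int(r-v)^+\,d(\beta_{i,l+1}-\beta_{i,l})\le\big(-c+O(\varepsilon)\big)\Pr(v_i<r).$$
For small $\varepsilon$, the refund $r=0$ thus maximizes virtual surplus, and the highest $\psi_i$ belongs to a buyer in $B$. A union bound gives
$$V^*\le\Psi\le\mu^*-\varepsilon+\frac{\varepsilon N}{N+1}<\mu^*.\qquad\square$$

**Proof of Proposition 1**

Allow any allocation rule whose vector of masses lies in the convex hull of the indicator vectors of $\mathcal F$. Let each audit ship a single unit. Lemma 1 is unchanged.

In Lemma 4, the supremum over allocation rules replaces $\max_i$ by $\max_{T\in\mathcal F}\sum_{i\in T}$. With the same replacement, Lemma 5 holds with its error terms multiplied by $N$. Make the pairs $(s_i,v_i)$ of the resulting ladder independent. This preserves $\Psi$ and keeps the prior in $\mathcal G$.

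For such a ladder, everything the other buyers observe about signals and values is independent of $(s_i,v_i)$. The expression for imitation payoffs in Lemma 3 therefore remains valid. The last inequality of that proof holds because the set of holders belongs to $\mathcal F$. The proof of Theorem 1 now applies. □

## References

Bachrach, N., Y.-C. Chen, I. Talgam-Cohen, X. Yang, and W. Zhang (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.

Bergemann, D., B. Brooks, and S. Morris (2016). Informationally robust optimal auction design. Working paper.

Bergemann, D., T. Heumann, and S. Morris (2026). Information design and mechanism design: An integrated framework. arXiv:2601.17267.

Border, K. (1991). Implementation of reduced form auctions: A geometric approach. *Econometrica* 59.

Brooks, B., and S. Du (2020). A strong minimax theorem for informationally-robust auction design. Working paper.

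Brooks, B., and S. Du (2021a). Optimal auction design with common values: An informationally robust approach. *Econometrica* 89.

Brooks, B., and S. Du (2021b). Maxmin auction design with known expected values. Working paper.

Brooks, B., and S. Du (2024). On the structure of informationally robust optimal mechanisms. *Econometrica* 92.

Brooks, B., S. Du, and J. Feffer (2025). Compound proportional auctions. Working paper.

Chen, Y.-C., and X. Yang (2023). Information design in optimal auctions. *Journal of Economic Theory* 212; arXiv:2010.08990.

Crémer, J., and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56.

Du, S. (2018). Robust mechanisms under common valuation. *Econometrica* 86.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39.

He, K., F. Sandomirskiy, and O. Tamuz (2021). Private private information. Working paper.

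Hinnosaar, T., and K. Kawai (2020). Robust pricing with refunds. *RAND Journal of Economics* 51; arXiv:1808.02233.

Mezzetti, C. (2004). Mechanism design with interdependent valuations: Efficiency. *Econometrica* 72.

Mezzetti, C. (2007). Mechanism design with interdependent valuations: Surplus extraction. *Economic Theory* 31.

Riordan, M., and D. Sappington (1988). Optimal contracts with public ex post information. *Journal of Economic Theory* 45.

Roesler, A.-K., and B. Szentes (2017). Buyer-optimal learning and monopoly pricing. *American Economic Review* 107.

Strack, P., and K. H. Yang (2024). Privacy-preserving signals. *Econometrica* 92.

von Wangenheim, J. (2024). Optimal information design of online marketplaces with return rights. CRC TR 224 Discussion Paper 352.
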